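# Paths to Locally Stable Marriage Are PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer and Wagner proved that it is NP-hard to decide whether resolving local blocking pairs can lead to a locally stable matching, and asked whether the problem is in NP. We prove that it is PSPACE-complete. Hardness holds if the process starts from the empty matching, and it also holds if one side of the market has no internal links. When both restrictions are imposed, the problem is NP-complete. Hardness from the empty matching persists when agents remember their best partner. We also prove that the known approximation factor 2 for maximum locally stable matching is optimal unless P = NP.

## 1. Introduction

### The model

A *market* consists of men $U$, women $W$, a set $E$ of mutually acceptable man–woman pairs, strict preference lists, and an undirected graph $L$ of *links* on $U\cup W$. Every agent prefers any acceptable partner to being single. The lists are *complete* if every man–woman pair is acceptable. We write the members of a pair in either order.

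An acceptable pair *blocks* a matching $M$ if both members prefer each other to their situation in $M$. It is *accessible* if its members are at distance at most 2 in $L\cup M$. An accessible blocking pair is a *local blocking pair*, and $M$ is *locally stable* if it has none. A *step* forms a local blocking pair: it adds the pair to $M$ and removes the pairs that meet it. A *run* is a sequence of steps.

**Path-to-Stability** asks whether some run leads from a given matching $M_0$ to a locally stable matching.

With *quality memory*, each agent remembers the best partner it has had so far, and a pair is also accessible if one member remembers the other.

We call the network *one-sided* if no two men are linked. A *job market* is a market in which all links join two women.

### Previous results

The model is due to Arcaute and Vassilvitskii [1]. To my knowledge, the best previous results on these problems are those of Hoefer and Wagner [5].

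- Path-to-Stability is NP-hard, even if the network is one-sided and $M_0=\emptyset$ [5, Theorem 3]. In general networks, shortest runs to stability can be exponentially long [5, Theorem 5]. Membership in NP was left open.
- With quality memory, the problem is NP-hard from a nonempty initial matching [5, Theorem 6]. Even NP-hardness was left open for $M_0=\emptyset$.
- A largest locally stable matching can be approximated within a factor of 2, and approximation within $3/2-\varepsilon$ is hard under the Unique Games Conjecture. Closing this gap is singled out as an open problem in [5].

Cheng and McDermid [3] proved NP-hardness of approximation within $21/19-\varepsilon$. The recently announced proof of the Unique Games Conjecture [6] would turn the $3/2-\varepsilon$ bound into NP-hardness; we do not use it. Further work on matching dynamics with constraints appears in [4].

### New results

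**Theorem 1.** Path-to-Stability is PSPACE-complete, even with complete strict lists, in each of these settings:

- **(a)** the network is one-sided;
- **(b)** $M_0=\emptyset$;
- **(c)** $M_0=\emptyset$ and all agents have quality memory.

The same holds for the problem of reaching a prescribed locally stable matching.

**Theorem 2.** In a one-sided network without memory, every matching reachable from $\emptyset$ is reachable in at most $|E|$ steps. Hence Path-to-Stability is NP-complete for one-sided networks with $M_0=\emptyset$.

Without memory, this gives the following classification. Previously, only NP-hardness was known in each cell.

| | $M_0=\emptyset$ | arbitrary $M_0$ |
|---|---|---|
| one-sided network | NP-complete | PSPACE-complete |
| arbitrary network | PSPACE-complete | PSPACE-complete |

**Theorem 3.** For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate the maximum size of a locally stable matching within $2-\nu^{\varepsilon-1}$, where $\nu$ is the number of agents. This holds in job markets with strict, incomplete lists.

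To prove Theorem 1, we simulate a space-bounded computation by pebbles that compete for sites, and then represent pebbles by matched pairs. The simulation is sound only when the sites are almost full. From an empty start, the main difficulty is therefore to force the pebbles to be in place before the computation begins. Lemma 9 does this.

## 2. Preliminaries

Call a man–woman pair *static* if its members are at distance at most 2 in $L$. A path of length two cannot consist of two matching edges. So if a step forms a pair $(x,y)$ that is neither static nor remembered, then one member, say $x$, was matched to an agent $y'$ linked to $y$. We say that $x$ *pivots* from $y'$ to $y$, and call $(x,y')$ the *parent* of $(x,y)$. If there are two possible parents, we fix one. The pivoting agent strictly improves, and the step removes the parent.

**Lemma 4 (completing lists).** Suppose every static pair is acceptable. Complete the lists by appending the missing partners at the bottom. This changes neither the runs from any $M_0\subseteq E$ nor which of them end in a locally stable matching. The same holds with quality memory.

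*Proof.* Suppose only pairs of $E$ have occurred so far. A pair outside $E$ is neither static nor remembered. If it is accessible, one of its members is matched, and that member prefers its current partner. So the pair is not a local blocking pair. The status of pairs in $E$ is unchanged. The claim follows by induction. ∎

We use the circling gadget of [5], which we call a *lock*. It has men $m_i$ and women $a_i,d_i$ for $i\in\mathbb Z_3$. Its links are $m_i-d_i$, $d_i-a_i$ and $a_i-a_{i+1}$. Its lists are

$$m_i:\ a_{i+2}\succ a_{i+1}\succ a_i\succ d_i,\qquad a_i:\ m_{i-1}\succ m_i\succ m_{i+1},\qquad d_i:\ m_i.$$

In addition, $a_0$ ranks one outside man, the *key*, first, and she may be linked to outside women. The static partners of $m_i$ are $d_i$ and $a_i$. The lock is *full* if every $m_i$ is matched to some $a_j$ with $j\ne i$.

**Lemma 5 (locks).**

1. In a locally stable matching, $a_0$ is matched to the key or the lock is full.
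2. A step that does not use memory cannot make a non-full lock full.
3. Suppose $a_0$ is matched to the key and the other lock agents are single. Then four steps produce the pairs $(m_0,d_0),(m_1,a_2),(m_2,d_2)$, after which no $m_i$ is in a local blocking pair. We call this *settling* the lock.

*Proof.* (1) Suppose $a_0$ is not matched to the key. No pair $(m_i,a_i)$ is present, since $(m_i,a_{i+1})$ would then block locally.

Suppose some $m_i$ is single or matched to $d_i$. The static pair $(m_i,a_i)$ does not block, so $a_i$ is matched to $m_{i-1}$. Then $a_{i+1}$ is single, and $(m_{i-1},a_{i+1})$ blocks locally. This contradiction shows that the lock is full.

(2) Such a step forms a pair $(m_i,a_j)$ with $j\neq i$. This pair is not static, and $m_i$ is linked to no man. So $m_i$ pivots from another woman $a_k$. She becomes single, so the lock is not full.

(3) Form $(m_0,d_0)$, $(m_2,d_2)$, $(m_1,a_1)$ and $(m_1,a_2)$. The only better accessible partner of $m_0$ or $m_1$ is $a_0$. The only better accessible partner of $m_2$ is $a_2$. Both women have their first choices. ∎

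## 3. Computing with pebbles

### Queue automata

A *queue automaton* has states $Q$, distinct states $q_0,q_f\in Q$, a length $n\geq1$ given in unary, and transitions $\Delta\subseteq Q\times\{0,1\}^2\times Q$. Its configurations lie in $Q\times\{0,1\}^n$. A transition $(q,\alpha,\beta,q')$ takes $(q,\alpha y)$ to $(q',y\beta)$.

Fix a PSPACE-complete language.

**Lemma 6.** From an input one can construct, in polynomial time, a queue automaton with the following properties.

- For a yes-input, $(q_f,0^n)$ is reachable from $(q_0,0^n)$.
- For a no-input, the state $q_f$ is not reachable from $(q_0,y)$ for any $y\in\{0,1\}^n$.

*Proof.* Take a deterministic machine that decides the language on a binary tape of polynomial length $n$. The first $n$ transitions of the automaton write the initial tape, whatever bits they remove.

Each machine step is then simulated by $n$ transitions. These copy every bit except the one under the head, which is rewritten. The automaton's state stores a counter, the machine state and head position, and their next values once known. This needs polynomially many states. If the machine accepts, the automaton writes $n$ zeros and enters $q_f$. ∎

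### Pebble systems

A *pebble system* is a directed graph of *positions* together with a map $\rho$ from positions to *sites*, such that $\rho(p)\ne\rho(p')$ for every arc $p\to p'$. A *configuration* is a set of positions with distinct sites, each carrying a pebble. A *move* slides a pebble along an arc $p\to p'$, provided the site $\rho(p')$ is empty.

We build the *core system* from the automaton. Let $G$ be the directed graph on

$$R=\{v_0,\dots,v_n\}\cup\{s_{\alpha\beta}:\alpha,\beta\in\{0,1\}\}$$

with arcs $v_0\to s_{\alpha\beta}\to v_1$ for all $\alpha,\beta$, and $v_1\to v_2\to\dots\to v_n\to v_0$. It has $n+5$ vertices and no directed 2-cycle. The core sites are the elements of $R$ and one further site $h$.

A pair of bits $(\gamma,\gamma')$ is *allowed*

- on $v_0\to s_{\alpha\beta}$ if $\gamma'=\beta$;
- on $s_{\alpha\beta}\to v_1$ if $\gamma=\gamma'=\alpha$;
- on any other arc of $G$ if $\gamma=\gamma'$.

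**Data positions.** For each $v\in R$ and bit $\gamma$, there is a position $D(v,\gamma)$ at site $v$ and a position $H(v,\gamma)$ at site $h$. There is an arc $H(v,\gamma)\to D(v,\gamma)$. There is an arc $D(v,\gamma)\to H(u,\gamma')$ whenever $u\to v$ is an arc of $G$ on which $(\gamma,\gamma')$ is allowed. Thus data pebbles travel backwards along $G$, by way of $h$.

**Control positions.** For each state $q$ there is a position $K(q)$ at $v_0$. For each transition $\delta=(q,\alpha,\beta,q')$ there are positions $K(\delta,0)$ at $s_{\alpha\beta}$ and $K(\delta,i)$ at $v_i$ for $1\le i\le n$, with arcs

$$K(q)\to K(\delta,0)\to K(\delta,1)\to\dots\to K(\delta,n)\to K(q').$$

Thus a control pebble travels forwards along $G$.

A configuration is *regular* if $h$ is empty, one site of $R$ holds a control pebble, and the other $n+4$ sites hold data pebbles. Put

$$Z=\{D(v_i,0):1\le i\le n\}\cup\{D(s_{\alpha\beta},\alpha):\alpha,\beta\in\{0,1\}\}.$$

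**Lemma 7.** For a yes-input, $Z\cup\{K(q_f)\}$ is reachable from $Z\cup\{K(q_0)\}$. For a no-input, no configuration containing $K(q_f)$ is reachable from any regular configuration containing $K(q_0)$.

*Proof.* Take a regular configuration with the control pebble at site $u$, and consider the next three moves.

1. Only $h$ is empty. So the first move takes a data pebble from some site $v$ to a position $H(u',\gamma')$, where $u'\to v$ is an arc of $G$.
2. Now only $v$ is empty. No data pebble can enter it, since the one at $h$ is bound for $u'\ne v$. So the second move takes the control pebble along an arc $u\to v$ of $G$.
3. Now only $u$ is empty. The control pebble cannot return, since $G$ has no 2-cycle. So a third move exists only if $u'=u$, and it takes the pebble at $h$ to $u$.

Every move sequence therefore consists of *swaps*, of which only the last can be unfinished. A swap advances the control pebble along an arc $u\to v$ and moves the data pebble from $v$ to $u$, changing its bit by an allowed pair. The result is regular. Conversely, every such swap can be performed.

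Regard the bits at $v_1,\dots,v_n$ as the queue. A passage from $K(q)$ to $K(q')$ through $\delta=(q,\alpha,\beta,q')$ consists of $n+2$ swaps. The first puts $\beta$ at $v_0$. The second is possible exactly when $v_1$ carries $\alpha$, and it puts $\alpha$ at $s_{\alpha\beta}$. The remaining swaps shift the queue and move $\beta$ to $v_n$.

So a passage performs exactly the transition $\delta$, and it is possible exactly when $\delta$ applies. It also preserves the property that each $s_{\alpha\beta}$ carries $\alpha$. If the control pebble reaches $K(q_f)$ in an unfinished swap, that swap can be finished, because $v_n$ is the only in-neighbour of $v_0$. Both claims now follow from Lemma 6. ∎

### The system with a given start

The system $\Pi_1$ adds to the core one new site, a position $K_{\rm out}$ at that site, and the arc $K(q_f)\to K_{\rm out}$. Put

$$C_0=Z\cup\{K(q_0)\},\qquad F_1=Z\cup\{K_{\rm out}\}.$$

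The empty sites of $F_1$ are exactly $h$ and $v_0$.

**Lemma 8.** For a yes-input, $F_1$ is reachable from $C_0$ in $\Pi_1$. For a no-input, no configuration reachable from $C_0$ has both $h$ and $v_0$ empty.

*Proof.* Two core sites can be empty only after the control pebble has left through $K(q_f)$. Apply Lemma 7. ∎

### The system with an empty start

The system $\Pi_2$ adds to the core two sites $g,e$ and the following positions.

| position | $\sigma$ | $D_{\rm in}$ | $K_{\rm in}$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|---|---|---|
| site | $g$ | $e$ | $h$ | $v_0$ | $h$ | $e$ |

The new arcs form three branches:

$$\sigma\to D_{\rm in}\to H(v,\gamma)\quad\text{for all }v,\gamma,$$
$$\sigma\to K_{\rm in}\to K(q_0),$$
$$\sigma\to P_1\to P_2\to P_3.$$

In $\Pi_2$ we also allow *births*: a new pebble may be placed on $\sigma$ whenever $g$ is empty. Put

$$F'=Z\cup\{K(q_f),P_3\},\qquad F_2=F'\cup\{K_{\rm in},\sigma\}.$$

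The configuration $F_2$ occupies every site.

**Lemma 9.** For a yes-input, $F_2$ is reachable from the empty configuration by births and moves. For a no-input, $F'$ is not.

*Proof.* For a yes-input, bring data pebbles to the positions of $Z$ one at a time. Send a pebble to $P_3$, and then one to $K(q_0)$. Apply Lemma 7. Finally, bring pebbles to $K_{\rm in}$ and $\sigma$.

Conversely, suppose a sequence ends in exactly $F'$. Pebbles never disappear and cannot change branch. So the sequence involves exactly $n+4$ data pebbles, one control pebble, and one pebble ending at $P_3$, which we call the *probe*.

Consider the probe's move $P_1\to P_2$. From then on, the probe always occupies $h$ or $e$, so no other pebble can move from $e$ to $h$. Hence all $n+4$ data pebbles have already entered the core sites, which they never leave.

Immediately after this move, $v_0$ is empty and the probe occupies $h$. The data pebbles therefore fill $R\setminus\{v_0\}$. So the control pebble is not on a core site. Since it cannot leave the core sites, it has not yet entered them.

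When the control pebble later moves from $K_{\rm in}$ to $K(q_0)$, the probe has left $h$ and is at $P_3$. The resulting core configuration is regular, and all later moves are core moves. They lead to $K(q_f)$, so the input is a yes-input by Lemma 7. ∎

## 4. Proof of Theorem 1(a) and (b)

All problems in Theorem 1 are in PSPACE. A matching and the agents' memories take polynomial space, so we can guess a run step by step and apply Savitch's theorem.

In each reduction below, a yes-input allows a run to an explicit locally stable matching that can be written down in polynomial time. A no-input allows no run to any locally stable matching. This proves hardness of both versions of the problem. All static pairs will be acceptable, so Lemma 4 gives complete lists.

### The common construction

Let $(\Pi,F)$ be $(\Pi_1,F_1)$ or $(\Pi_2,F_2)$. Each site becomes a man, called a *site man*. We introduce three kinds of women.

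- For each position $p$, a woman $x_p$ accepts only $\rho(p)$.
- For each arc $p\to p'$, a woman $w_{pp'}$ has the list $\rho(p')\succ\rho(p)$. She is *outgoing* for $\rho(p)$ and *incoming* for $\rho(p')$.
- For each site $u$, a woman $f_u$ is the agent $a_0$ of a separate lock with key $u$.

The list of site man $u$, with arbitrary order inside each group, is

$$f_u\ \succ\ \text{his outgoing women}\ \succ\ \{x_p:\rho(p)=u\}\ \succ\ \text{his incoming women}.$$

Add the links $x_p-w_{pp'}$ and $w_{pp'}-x_{p'}$ for every arc. Add the link $x_p-f_{\rho(p)}$ for every $p\in F$.

Some site men will also receive an *entrance*. An entrance at $u$ consists of two women $b_u,c_u$ who accept $u$, with links $u-b_u$ and $b_u-c_u$. We append $c_u\succ b_u$ to the list of $u$.

A pair *represents* position $p$ if its man is $\rho(p)$ and its woman is one of the following:

- $x_p$;
- the woman of an arc into or out of $p$;
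- $f_{\rho(p)}$, provided $p\in F$.

Such pairs are called *tokens*. Each token represents exactly one position. Any set of tokens in a matching represents a configuration, because its men are distinct.

In both markets below, no token is static. Moreover, a man in a token representing $p$ can pivot only in these ways:

$$w_{p'p}\to x_p,\qquad x_p\to w_{pp'},\qquad x_p\to f_{\rho(p)}\ \ (p\in F).\tag{1}$$

Indeed, every other woman linked to his partner is unacceptable or worse for him. This includes the entrance women, whom he ranks last. Each pivot in (1) preserves the represented position.

For a configuration $C$, write $M(C)=\{(\rho(p),x_p):p\in C\}$. Let $M^*$ consist of all pairs $(u,f_u)$ together with the settled locks. Every site man has his first choice in $M^*$, so $M^*$ is locally stable by Lemma 5(3).

### Part (a): one-sided networks

Use $(\Pi_1,F_1)$. Give every site man $u$ an entrance, and link $c_u$ to all his incoming women. Add the links $c_h-f_h$ and $c_{v_0}-f_{v_0}$. Let $M_0=M(C_0)$.

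No two men are linked. Outside the locks, the static pairs are exactly the pairs $(u,b_u)$ and $(u,c_u)$.

**Yes-inputs.** Simulate a move $p\to p'$ by forming, in order,

$$(\rho(p),w_{pp'}),\quad(\rho(p'),c_{\rho(p')}),\quad(\rho(p'),w_{pp'}),\quad(\rho(p'),x_{p'}).$$

By Lemma 8 we reach $M(F_1)$. Each matched site man $u$ now pivots to $f_u$. The two single site men, $h$ and $v_0$, reach $f_u$ by way of $c_u$. Settling the locks gives $M^*$.

**No-inputs.** We claim that every reachable matching contains a set $S$ of tokens representing a configuration reachable from $C_0$. This holds initially. Consider a step that forms $(u,w)$, where $u$ is the man. If it removes no pair of $S$, keep $S$. Otherwise there are two cases.

*Case 1: $u$ belongs to a pair of $S$.* His static partners are worse than his current one, and no woman can pivot in a one-sided network. So he makes one of the pivots in (1). The woman $w$ belongs to no pair of $S$: either she accepts no other site man, or she ranks $u$ last and must have been single. Replace the pair of $u$ in $S$ by $(u,w)$. The configuration is unchanged.

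*Case 2: $w$ belongs to a pair of $S$, but $u$ does not.* Since $w$ improves, she is an arc woman $w_{pp'}$ who leaves $\rho(p)$ for $u=\rho(p')$. The site $u$ is empty in the configuration represented by $S$. So replacing her pair in $S$ by $(u,w)$ performs the legal move $p\to p'$.

This proves the claim. By Lemma 5(1) and (2), any reachable locally stable matching contains $(h,f_h)$ and $(v_0,f_{v_0})$. Neither pair is a token, so $h$ and $v_0$ are both empty in the configuration represented by $S$. By Lemma 8, this is impossible for a no-input. ∎

### Part (b): the empty initial matching

Use $(\Pi_2,F_2)$, and link every two site men. Give only $g$ an entrance, and add the link $c_g-x_\sigma$. Make $b_g$ mutually acceptable with every other site man, appending the new entries at the bottom of the lists. Let $M_0=\emptyset$.

Outside the locks, the static pairs are exactly $(g,c_g)$ and the pairs $(u,b_g)$ for site men $u$.

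**Yes-inputs.** Simulate a birth by forming $(g,c_g)$ and then $(g,x_\sigma)$. Simulate a move $p\to p'$ by forming

$$(\rho(p),w_{pp'}),\quad(\rho(p'),w_{pp'}),\quad(\rho(p'),x_{p'}).$$

The middle step uses the link between the two men. By Lemma 9 we reach $M(F_2)$. Every site man $u$ pivots to $f_u$, and settling the locks gives $M^*$.

**No-inputs.** Whenever a token is formed, one of the following holds:

1. It is $(g,x_\sigma)$, and its parent is $(g,c_g)$.
2. Its parent is a token representing the same position.
3. It is $(\rho(p'),w_{pp'})$, and its parent is $(\rho(p),w_{pp'})$.

To see this, note that a man's pivot from a token gives case 2, by (1). His only pivot into a token from a non-token is case 1. Among the women, $x_p$ has only one acceptable man, and $f_u$ cannot pivot to $u$ because no lock man is linked to $u$. This leaves case 3.

Suppose a run $M_0,\dots,M_\tau$ ends in a locally stable matching. By Lemma 5, $M_\tau$ contains every pair $(u,f_u)$. Let $S_\tau$ consist of those that represent positions of $F'$.

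Define sets of tokens $S_t\subseteq M_t$ backwards in time. If the pair formed in step $t$ is not in $S_t$, put $S_{t-1}=S_t$. Otherwise, delete that pair in case 1, and replace it by its parent in cases 2 and 3. The parent is not in $M_t$, so it differs from all members of $S_t$.

Each $S_t$ represents a configuration, and $S_0=\emptyset$. Read forwards, case 1 is a birth, case 2 changes nothing, and case 3 is a move. These births and moves are legal because $S_t$ is a matching. Thus $F'$ is reachable in $\Pi_2$, which Lemma 9 excludes for a no-input. ∎

## 5. Proof of Theorem 1(c)

As observed in [5], an agent's quality memory can be disabled by briefly matching it to a new first choice. From an empty start, however, a run could postpone this event and exploit the memory first. We add a chain that forces the memories to be disabled before any token appears.

### Construction

Take the market of part (b), before completing its lists. Delete $b_g$ and write $c=c_g$. Call all remaining agents other than $c$ *old*.

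Arrange the old agents in a sequence $y_1,\dots,y_k$, inserting new dummy agents so that:

- men and women alternate, and $y_k$ is a man;
- no two old agents are consecutive;
- $y_1,y_2,y_{k-1},y_k$ are dummies.

For $1\le j\le k$, introduce an agent $r_j$ on the same side as $y_j$ and an agent $z_j$ on the opposite side. All are new, except that $z_k=c$. Write $z_{k+1}=g$. For $1\le j\le k$, the list of $z_j$ is

$$z_{j+1}\succ r_j\succ y_j\succ z_{j-1},$$

with the last entry omitted for $j=1$. The agent $r_j$ accepts only $z_j$. The agent $y_j$ adds $z_j$ at the top of its list. Note that $g$ ranks $c$ last.

Add the links $y_j-r_j$ and $r_j-z_{j+1}$ for all $j$, the links $z_{j-1}-y_j$ for $j\ge2$, and the link $y_1-z_1$. Finally, make $(y_1,y_2)$ acceptable, ranked last by both members.

Outside the locks, the static pairs are now $(z_1,y_1)$, $(z_1,r_1)$ and $(y_1,y_2)$. All are acceptable.

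The *chain* is the sequence of pairs

$$(z_1,y_1),(z_1,r_1),(z_1,z_2),\ (z_2,y_2),(z_2,r_2),(z_2,z_3),\ \dots,\ (z_k,y_k),(z_k,r_k),(z_k,g).$$

Each pair of the chain makes the next one accessible.

**Lemma 10.** Apart from the first two, a chain pair can be formed for the first time only when its predecessor is present.

*Proof.* The pair is not static and is not yet remembered, so it needs a pivot.

For $(z_j,y_j)$ with $j\ge2$, no acceptable partner of $y_j$ is linked to $z_j$, by the placement of the dummies. So $z_j$ pivots from its only worse partner, $z_{j-1}$.

For $(z_j,r_j)$, only $z_j$ can pivot, and $y_j$ is its only worse partner linked to $r_j$.

For $(z_j,z_{j+1})$, the agent $z_{j+1}$ ranks $z_j$ last and so cannot pivot. The only acceptable partner of $z_j$ linked to $z_{j+1}$ is $r_j$. ∎

Call an old agent $y_j$ *jammed* once it has been matched to $z_j$. It then remembers $z_j$ forever, so a pair of two jammed agents is never remembered.

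No old agent $y_j$ can pivot away from $z_j$, its first choice. Consequently, the pivots that form pairs of old agents are exactly those of part (b).

### Yes-inputs

Form the chain pairs in order, up to $(z_k,r_k)$. Next form $(z_j,r_j)$ for all $j<k$, using the memory of $r_j$, and form $(y_1,y_2)$.

Now perform the run of part (b). The pair $(g,c)$ is available for every birth: the first time through the link $r_k-g$, and afterwards because $c$ remembers $g$. Finally, form $(c,r_k)$ again from the memory of $r_k$.

The resulting matching is

$$M^*\cup\{(z_j,r_j):1\le j\le k\}\cup\{(y_1,y_2)\}.$$

No pair $(z_j,y_j)$ blocks, because $z_j$ prefers $r_j$. No pair $(z_j,z_{j+1})$ blocks, because $z_{j+1}$ prefers its current partner. All old agents are jammed, so no two of them form a local blocking pair, as in part (b). The matching is locally stable.

### No-inputs

Suppose a run from $\emptyset$ ends in a locally stable matching $M$. No pair $(z_j,y_j)$ lies in $M$, since $(z_j,r_j)$ would then block locally.

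*Every old agent gets jammed.* Some chain pair is formed, since otherwise $(z_1,y_1)$ blocks $M$ locally. Let $\pi$ be the furthest chain pair ever formed. Its members can improve only by forming later chain pairs, so $\pi\in M$.

If $\pi$ precedes $(z_k,y_k)$, then its successor blocks $M$ locally. Indeed, their common agent prefers the successor, and the successor's other member either is single or ranks it first. So $\pi$ does not precede $(z_k,y_k)$. By Lemma 10, every old agent gets jammed.

*Every pair $(u,f_u)$ lies in $M$.* Consider a lock at the moment when the last of its six agents $m_i,a_i$ becomes jammed. The lock is not full at that moment. Afterwards no pair $(m_i,a_j)$ is remembered, so the proof of Lemma 5(2) shows that it never becomes full. In $M$, none of its agents is matched to a chain agent. The proof of Lemma 5(1) therefore shows that $a_0$ is matched to the key.

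*Memory never creates a token.* The first token ever formed is not remembered, so its parent is $(g,c)$. By Lemma 10, all old agents are jammed before $(g,c)$ is first formed. Hence every token is formed by a pivot and falls under one of the three cases in part (b).

The backward construction of part (b) now applies unchanged, since it does not depend on how $(g,c)$ is formed. It shows that $F'$ is reachable in $\Pi_2$, contradicting Lemma 9. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We trace parents backwards, as is done for correlated preferences in [5, Theorem 4].

Let $\emptyset=M_0,\dots,M_\tau$ be a run in a one-sided network, and let $\pi_t$ be the pair formed in step $t$. Put $S_\tau=M_\tau$ and define $S_{t-1}$ as follows.

- If $\pi_t\notin S_t$, put $S_{t-1}=S_t$.
- If $\pi_t\in S_t$ is static, delete it.
- If $\pi_t\in S_t$ is not static, replace it by its parent.

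Then $S_t\subseteq M_t$ for all $t$. In particular, $S_0=\emptyset$.

Suppose $\pi_t\in S_t$. The pair $\pi_t$ blocks $M_{t-1}$, so it blocks the submatching $S_{t-1}$. It is accessible there, because it is static or its parent is present. Forming it gives exactly $S_t$. After omitting repetitions, the sets $S_t$ therefore form a run from $\emptyset$ to $M_\tau$.

Each step of this run either matches two single agents or removes only the parent of the new pair. In a one-sided network, the pivoting agent is always the man. So every step improves one man and makes no man worse off. There are thus at most $|E|$ steps.

Such a run is a polynomial certificate, so the problem is in NP. It is NP-hard for one-sided networks with $M_0=\emptyset$ by [5, Theorem 3]. ∎

## 7. Proof of Theorem 3

In a job market, a single man has no accessible partner. A matched man can move only to women linked to his partner.

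We use the following device, which adapts an idea from the independent-set reduction in [5]. A *guarded man* $u$ has a *goal* woman $o_u$, a set $\Gamma_u$ of *guard* women, and a new woman $t_u$ who ranks him first. His list is

$$t_u\succ\Gamma_u\succ o_u,$$

with $\Gamma_u$ in any order. Each guard is linked to $t_u$ and to $o_u$. Every locally stable matching has two properties.

- **(G1)** The man $u$ is not matched to one of his guards. Otherwise $(u,t_u)$ blocks locally.
- **(G2)** If $u$ is matched to his goal, all his guards are matched. Otherwise he blocks locally with a single guard.

### Construction

Take a 3SAT formula and an integer $N$, chosen below. Create a woman for each literal and a woman for each clause. Then add the following men.

- For each variable $x$, a *variable man* with list $x\succ\bar x$.
- For each occurrence of a literal $\ell$ in a clause $C$, a guarded *occurrence man* with goal $C$ and guard set $\{\ell\}$.
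- For $1\le i\le N$, a guarded man $u_i$. His goal is a new woman who accepts only him, and his guards are all the clause women.
- For $1\le i\le N$, a man $u_i'$ who accepts only $t_{u_i}$. She ranks him second.

Literal women rank their variable man first. Clause women rank their occurrence men above all $u_i$. The remaining orders are arbitrary. The only links are those required for the guarded men, so this is a job market.

Let $s$ be the total number of variable men and occurrence men. The number of agents satisfies $N\le\nu\le4N+3s$.

### Satisfiable formulas

Fix a satisfying assignment. Match each variable man to his true literal, and each clause woman to the occurrence man of one of her true literals. Match each $u_i$ to his goal and each $u_i'$ to $t_{u_i}$.

No variable man is in a local blocking pair, since $x$ and $\bar x$ are not linked. Each $u_i'$ has his only acceptable partner. A matched guarded man $u$ is with his goal, who is not linked to $t_u$, and each of his guards prefers her partner to him. Single men have no accessible partner.

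So the matching is locally stable, and its size is at least $2N$.

### Unsatisfiable formulas

Suppose a locally stable matching matches some $u_i$ to his goal. By (G2), every clause woman is matched. By (G1), her partner is an occurrence man.

Apply (G2) to this occurrence man: his literal woman is matched. By (G1), her partner is her variable man. The partners of the variable men therefore form a consistent set of literals that meets every clause. This contradicts unsatisfiability.

Hence no $u_i$ is matched to his goal, and by (G1) none is matched to a guard. Both $u_i$ and $u_i'$ can then be matched only to $t_{u_i}$. So every locally stable matching has size at most $N+s$.

### The gap

Choose $N=(14s)^{\lceil1/\varepsilon\rceil}$, which is polynomial in the size of the formula. Then $\nu\le7N$ and $14s\le\nu^\varepsilon$. Therefore

$$\frac{2N}{N+s}\;>\;2-\frac{2s}{N}\;\ge\;2-\frac{14s}{\nu}\;\ge\;2-\nu^{\varepsilon-1}.$$

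An approximation within $2-\nu^{\varepsilon-1}$ would thus decide 3SAT. ∎

The constant 2 is optimal. As noted in [5], any stable matching is a 2-approximation: it is locally stable, and it is a maximal matching of $E$. The Gale–Shapley algorithm finds one in polynomial time.
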